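\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hi}{\overline{u}}
\newcommand{\lo}{\underline{u}}

\title{Self-Enforced Job Matching with One-Period Fines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A job market with complementarities or peer effects need not have a stable matching. Liu, Wang, and Zhang proved that if patient firms meet a new cohort of workers each period, a self-enforcing matching process nevertheless exists, with random serial dictatorship on its path. I give a short, self-contained proof. A firm that deviates overpays one employee for one period, and normal play then resumes. A single inequality deters every deviation. The argument needs no genericity assumption, and it also yields their folk theorem.
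\end{abstract}

\section{Introduction}

In the job matching model of \citet{KC}, stable matchings exist when workers are gross substitutes and do not care who their colleagues are. \citet{LWZ}, henceforth LWZ, showed that repetition makes both conditions unnecessary. If firms are long-lived and patient while workers are short-lived, there is always a self-enforcing matching process. On its path, firms draw a random order, hire in that order, and do not poach.

LWZ derive this theorem from a folk theorem in the style of \citet{FM}. A deviator is minmaxed for many periods. Play then moves permanently to a regime tailored to that firm, built from the non-equivalent utilities condition of \citet{ADS}. Incentives are checked in five cases across three phases. This argument uses a genericity assumption, which their online appendix removes through an iterated partition of the firms and three further cases.

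This paper gives a simpler proof. The punishment lasts one period and consists of a fine, paid as an inflated wage. Raising the fine does not affect the payoff of any other firm. It can therefore be raised until the temptation $K$ to evade it is the largest temptation that any firm faces anywhere. A deviation then gains at most $K$ today and loses $K+\Delta$ tomorrow, where $\Delta>0$ is the excess of the firm's normal payoff over its minmax payoff. So every incentive constraint follows from
\[
K\le\delta(K+\Delta).
\]
There is no punishment length to choose, and punishers need no reward. Genericity is replaced by sorting the firms once, which isolates those that cannot be punished. They receive their best payoff throughout and have no reason to deviate.

\paragraph{Related Literature.}
The closest work is LWZ, whose proof is the only earlier one I know. The model and both propositions below are theirs. I also take three ideas from them: serial dictatorship on the path, minmaxing a firm by making workers expensive, and adjusting wages so that the punished firm's temptation is the same at all type profiles (their Lemma 5). Firms that cannot be disciplined appear in their online appendix and, without transfers, in \citet{Liu}. The solution concept builds on \citet{AL}.

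The form of the punishment comes from noncooperative repeated games. A brief punishment that restarts when it is resisted is the stick and carrot of \citet{A86,A88}. \citet{Levin} and \citet{GK} show how transfers allow attention to be restricted to stationary play, in the latter paper with stick-and-carrot punishments. My contribution is to carry this device over to wages in a matching market, where it replaces the multi-phase construction, and to treat all markets in one argument. No result from these papers is used in the proofs.

\paragraph{An Example.}
Take the market with which LWZ open. There are two firms with two positions each, and three workers who care only about wages. A firm earns revenue \$6 with two employees and nothing otherwise. No static matching is stable. If nobody makes a loss, wages total at most \$6, so some two workers together earn at most \$4, and a firm without revenue can outbid for them.

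Now let a fair coin decide each period which firm hires two workers at zero wages, so that each firm expects \$3. In the period after a deviation, the deviator's rival hires two workers at \$3 each, and the deviator hires the third at \$6. Coin tossing then resumes. Deviations during a punishment are treated like any others.

The loser of a toss gains less than \$6 by poaching. During a punishment, recruiting any two workers costs more than \$6. Hence the rival can gain nothing, and the punished firm can gain at most \$6, by hiring nobody. Every deviation turns next period's \$3 into a loss of \$6. The process is thus self-enforcing when $6\le 9\delta$, that is, when $\delta\ge 2/3$.

\section{Model}

\paragraph{Players.}
There are $n\ge2$ long-lived firms with discount factor $\delta\in(0,1)$. In each period $t=0,1,\dots$ they face a fresh cohort of workers, indexed by a finite nonempty set $\W$. The cohort's type profile $\theta$ is drawn independently from a distribution $\pi$ with finite support $\Theta$.\footnote{Appendix \ref{app:compare} discusses type profiles of probability zero.}

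Firm $f$ has a positive integer quota $q_f$. A \emph{team} for $f$ is a set $W\subseteq\W$ with $|W|\le q_f$. It yields revenue $\tilde u_f(W,\theta)$, with $\tilde u_f(\emptyset,\theta)=0$, and gives each member $w$ utility $\tilde v_w(f,W\setminus\{w\},\theta)$. These functions are otherwise arbitrary. The team's surplus is
\[
\chi(f,W,\theta)\equiv\tilde u_f(W,\theta)+\sum_{w\in W}\tilde v_w(f,W\setminus\{w\},\theta).
\]

\paragraph{Stage Matching.}
A stage matching $m$ gives the firms disjoint teams $\phi(f)$ and specifies a real wage for each employee. A firm's payoff $u_f(m,\theta)$ is revenue minus wages. A worker's payoff $v_w(m,\theta)$ is utility plus wage if she is employed, and zero otherwise. Thus
\begin{equation}\label{eq:split}
u_f(m,\theta)=\chi(f,\phi(f),\theta)-\sum_{w\in\phi(f)}v_w(m,\theta).
\end{equation}
Write $M^\circ(\theta)$ for the set of stage matchings in which no worker's payoff is negative.

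Firm $f$ \emph{deviates} from $m$ by replacing its team with a team $W$ at wages of its choice. The other firms keep their employees outside $W$, at unchanged wages. The deviation is \emph{feasible} if every member of $W$ strictly gains. By \eqref{eq:split}, a feasible deviation pays $f$ at most
\begin{equation}\label{eq:dev}
\chi(f,W,\theta)-\sum_{w\in W}v_w(m,\theta).
\end{equation}

A deviation that changes $m$ reveals its author. If some firm has a new employee, that firm is the deviator. If none has, the deviator is the only firm whose team or wages have changed.

\paragraph{Repeated Matching.}
Each period begins with the draw of $\theta$ and of an independent public signal, uniform on $[0,1]$. An \emph{ex ante history} lists past draws and realized matchings. An \emph{ex post history} adds the current draws. A \emph{matching process} $\mu$ recommends a stage matching at each ex post history. After a period-$t$ history $h$ of either kind, it gives firm $f$ the payoff
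\[
U_f(h\,|\,\mu)\equiv(1-\delta)\,\E_\mu\Big[\sum_{\tau\ge t}\delta^{\tau-t}u_f(m_\tau,\theta_\tau)\,\Big|\,h\Big].
\]

\paragraph{Self-Enforcing Matching Process.}
A \emph{feasible deviation plan} tells a firm, at each ex post history, either to comply with the recommendation or to make a particular feasible deviation from it. The plan is \emph{profitable} if, from some ex post history $h$, it pays the firm more than $U_f(h\,|\,\mu)$.

\begin{definition}
A process $\mu$ is \emph{self-enforcing} if its recommendation lies in $M^\circ(\theta)$ at every ex post history with current profile $\theta$, and every feasible deviation plan is unprofitable.
\end{definition}

\section{Results}

\paragraph{Minmax Payoffs.}
The largest surplus that $f$ can create without the workers in $X\subseteq\W$ is
\[
a_f(X,\theta)\equiv\max\{\chi(f,W,\theta):W\subseteq\W\setminus X,\ |W|\le q_f\}.
\]
It is nonnegative and weakly decreasing in $X$. Put $\hi_f(\theta)\equiv a_f(\emptyset,\theta)$. By \eqref{eq:split} and \eqref{eq:dev}, at a matching in $M^\circ(\theta)$ firm $f$ earns at most $\hi_f(\theta)$, whether it complies or deviates feasibly.

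Let $k_f$ be the least number of workers whose removal can hurt $f$:
\[
k_f\equiv\min\{|X|:a_f(X,\theta)<\hi_f(\theta)\text{ for some }\theta\in\Theta\},\qquad\min\emptyset\equiv\infty.
\]
Number the firms so that $k_1\le\dots\le k_n$, and let $Q_i\equiv q_1+\dots+q_i$. Let $r$ be the largest $i$ with $k_i\le Q_i$, or $r=0$ if there is none, and put $\R\equiv\{1,\dots,r\}$. The \emph{minmax payoff} of $f\in\R$ is
\[
\lo_f(\theta)\equiv\min_{|X|\le Q_r}a_f(X,\theta).
\]
Write $\lo_f^*$ and $\hi_f^*$ for the expectations of $\lo_f(\theta)$ and $\hi_f(\theta)$ under $\pi$.

\begin{lemma}\label{lem:sort}
(i) Every $f\in\R$ has $\lo_f^*<\hi_f^*$.
(ii) Fix $\theta$ and any disjoint teams for the firms in $\R$. If firms $r+1,\dots,n$ in turn choose surplus-maximizing teams from the remaining workers, then each such firm $f$ attains surplus $\hi_f(\theta)$.
\end{lemma}

In words, the firms in $\R$ have something to lose, and the others can always be fully satisfied.

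\paragraph{Characterization.}
A \emph{lottery} $\lambda$ assigns to each $\theta$ a finitely supported distribution $\lambda(\theta)$ on $M^\circ(\theta)$. Its payoff profile $u$ is given by $u_f=\E_\pi\E_{\lambda(\theta)}[u_f(m,\theta)]$. Let $\U^*$ be the set of all such profiles.

\begin{proposition}\label{prop:folk}
(i) Suppose a lottery $\lambda$ has payoffs $u_f>\lo_f^*$ for $f\in\R$ and $u_f=\hi_f^*$ for $f\notin\R$. For all $\delta$ close enough to $1$, some self-enforcing process plays $\lambda$ in every period on its path.
(ii) For any $\delta$, the payoff profile $u$ of a self-enforcing process after any ex ante history lies in $\U^*$, with $u_f\ge\lo_f^*$ for $f\in\R$ and $u_f=\hi_f^*$ for $f\notin\R$.
\end{proposition}

Part (i) is proved with the one-period fine. Part (ii) plays no role in existence. I include it to recover the whole of LWZ's folk theorem.

\paragraph{No-Poaching Agreement.}
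It remains to find a lottery to which part (i) applies.

\begin{definition}
In a \emph{serial dictatorship}, firms move in a given order. Each takes a surplus-maximizing team from the workers still available, breaking ties by any fixed rule, and sets wages that leave its employees a payoff of zero. In a \emph{random serial dictatorship} (RSD), the order is drawn at random.
\end{definition}

\begin{lemma}\label{lem:rsd}
Let the firms in $\R$ move first, in uniformly random order, followed by $r+1,\dots,n$. This RSD has payoffs $u_f>\lo_f^*$ for $f\in\R$ and $u_f=\hi_f^*$ for $f\notin\R$.
\end{lemma}

Lemma \ref{lem:rsd} and Proposition \ref{prop:folk}(i) together give the main theorem of LWZ.

\begin{proposition}\label{prop:exist}
In every market, for all $\delta$ close enough to $1$, some self-enforcing matching process plays RSD in each period on its path.
\end{proposition}

LWZ's genericity condition (their Assumption 2) says that $k_n\le Q_n$. In that case $r=n$, and the order is uniform over all firms, as in their main text.

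\appendix
\section{Appendix}\label{app:main}

This appendix contains all the proofs on which Proposition \ref{prop:exist} rests.

\subsection{Proof of Lemma \ref{lem:sort}}

(i) We have $k_f\le k_r\le Q_r$, so the inequality $\lo_f(\theta)\le\hi_f(\theta)$ is strict for some $\theta\in\Theta$.
(ii) When $f>r$ chooses, at most $Q_f$ workers are gone, and $Q_f<k_f$ because $r$ is maximal. \qed

\subsection{Proof of Proposition \ref{prop:folk}(i)}

Let $B\equiv\max_{f,\theta}\hi_f(\theta)\ge0$.

\medskip\noindent\emph{Step 1: Minmaxing.}
Fix $f\in\R$ and $\theta$. Choose a set $X$ attaining the minimum that defines $\lo_f(\theta)$. Since $a_f$ is weakly decreasing in $X$, we may take $X$ nonempty. Divide $X$ into teams for the firms in $\R$, giving $f$ at least one worker, and let the other firms choose as in Lemma \ref{lem:sort}(ii). Set wages so that workers in $X$ have payoff $B$ and all others have payoff zero. Call this matching $m'_f(\theta)$.

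By \eqref{eq:dev}, a feasible deviation from $m'_f(\theta)$ pays $f$ at most $\hi_f(\theta)-B\le0$ if its team meets $X$, and at most $a_f(X,\theta)$ otherwise. Either way it pays at most $\lo_f(\theta)$.

\medskip\noindent\emph{Step 2: The fine.}
Only finitely many matchings have appeared so far. Choose $K>0$ such that
\begin{equation}\label{eq:K}
\hi_g(\theta)-u_g(m,\theta)\le K
\end{equation}
for every firm $g$, every $\theta$, and every $m\in\operatorname{supp}\lambda(\theta)\cup\{m'_f(\theta):f\in\R\}$. In particular, $u_f(m'_f(\theta),\theta)\ge\lo_f(\theta)-K$. So by weakly raising the wage of one employee of $f$, we turn $m'_f(\theta)$ into a matching $m_f(\theta)\in M^\circ(\theta)$ with
\begin{equation}\label{eq:fine}
u_f(m_f(\theta),\theta)=\lo_f(\theta)-K.
\end{equation}
The raise changes no other firm's payoff and makes no new deviation feasible.

Now consider any matching in $\operatorname{supp}\lambda(\theta)\cup\{m_f(\theta):f\in\R\}$. \emph{A feasible deviation raises the deviator's stage payoff by at most $K$.} For firm $f$ at $m_f(\theta)$ this follows from Step 1 and \eqref{eq:fine}, and otherwise it follows from \eqref{eq:K}. Moreover, \emph{a firm $g\notin\R$ gains nothing}, because it already earns its maximum $\hi_g(\theta)$. It does so at $m_f(\theta)$ by Lemma \ref{lem:sort}(ii), and on $\operatorname{supp}\lambda(\theta)$ because $u_g=\hi_g^*$.

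\medskip\noindent\emph{Step 3: The process.}
Recommend $m_f(\theta)$ if the previous period's recommendation was changed by a deviation of $f\in\R$. At all other histories, use the public signal to draw from $\lambda(\theta)$. This is well defined because deviations reveal their authors, and all recommendations lie in $M^\circ(\theta)$.

At any ex post history, compliance is followed by $\lambda$ forever. Suppose instead that a firm deviates once, changing the matching, and complies afterward. A firm outside $\R$ gains nothing now and leaves its future unchanged. A firm $f\in\R$ gains at most $K$ now. Its expected payoff in the next period falls from $u_f$ to $\lo_f^*-K$, and later periods are unaffected. So the deviation does not pay if
\begin{equation}\label{eq:IC}
K\le\delta\,(K+u_f-\lo_f^*).
\end{equation}
Since $u_f>\lo_f^*$, this holds for all $f\in\R$ once $\delta$ is close enough to $1$.

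The usual argument \citep{Blackwell} extends the conclusion to any feasible plan, starting from any ex post history. Truncate the plan so that the firm complies after $T$ periods. By backward induction and the preceding paragraph, the truncated plan gains nothing. Stage payoffs are at most $B$ under the plan and, by \eqref{eq:K} and \eqref{eq:fine}, at least $-K$ under compliance. The full plan therefore gains at most $\delta^T(B+K)$. Let $T\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:rsd}}

Each firm keeps its team's whole surplus, so Lemma \ref{lem:sort}(ii) covers $f\notin\R$. When $f\in\R$ chooses, at most $Q_r$ workers are gone, so it earns at least $\lo_f(\theta)$. With probability $1/r$ it moves first and earns $\hi_f(\theta)$. Hence $u_f-\lo_f^*\ge(\hi_f^*-\lo_f^*)/r$, which is positive by Lemma \ref{lem:sort}(i). \qed

\section{Supplementary Appendix}

Nothing in this appendix is needed for the proof of Proposition \ref{prop:exist}.

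\subsection{Proof of Proposition \ref{prop:folk}(ii)}

Let $\mu$ be self-enforcing. Suppose each of its recommendations gives a positive payoff to at most $k$ workers. In every period, firm $f$ can then recruit its best team from the other workers, leaving them arbitrarily small positive payoffs. Writing $c(\theta)\equiv\min_{|X|\le k}a_f(X,\theta)$, we obtain
\begin{equation}\label{eq:secure}
U_f(h\,|\,\mu)\ge(1-\delta)c(\theta)+\delta\,\E_\pi[c]
\end{equation}
at every ex post history $h$ with current profile $\theta$.

Take $f=n,n-1,\dots,r+1$ in turn, assuming inductively that the employees of firms above $f$ always get zero. Then \eqref{eq:secure} applies with $k=Q_f<k_f$, so $c=\hi_f$. Since $f$ never earns more than $\hi_f(\theta)$, it earns exactly that at every ex post history. By \eqref{eq:split} its employees always get zero, which continues the induction. At the end, \eqref{eq:secure} applies with $k=Q_r$, and taking expectations gives $u_f\ge\lo_f^*$ for $f\in\R$.

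Finally, each period's type profile is independent of the past. Hence $u=\sum_\theta\pi(\theta)z(\theta)$, where $z(\theta)$ is the mean payoff profile under some distribution on $M^\circ(\theta)$. These means are finite, because stage payoffs are bounded above and $u\ge0$. A finite mean of a random vector in $\mathbb{R}^n$ lies in the convex hull of its values, so $u\in\U^*$. \qed

\subsection{Comparison with the Original Statements}\label{app:compare}

\paragraph{The Folk Theorem.}
LWZ's online appendix starts with the set $S$ of all firms and repeatedly deletes the firms $f$ with $k_f>\sum_{g\in S}q_g$. No member of $\R$ is ever deleted, since $k_f\le Q_r$ on $\R$. While $S$ is larger than $\R$, its highest-numbered member $i$ is deleted, since $k_i>Q_i$. The procedure therefore ends at $\R$, and Proposition \ref{prop:folk} above is their general Proposition 3.

Their Proposition 1 uses, for every firm, the minmax payoff $\min_{|X|\le Q_n}a_f(X,\theta)$.\footnote{They define it as the infimum over $M^\circ(\theta)$ of the supremum of $f$'s feasible deviation payoffs. That value is at least the stated minimum, because at most $Q_n$ workers are employed. It is at most the stated minimum by Step 1, with $X$ divided among all firms.} If some $u\in\U^*$ strictly exceeds the expectation of this payoff for every firm, then $k_n\le Q_n$. So $r=n$, and their part (i) follows from part (i) here. The lower bound in their part (ii) is \eqref{eq:secure} with $k=Q_n$.

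\paragraph{Profiles of Probability Zero.}
One might also demand self-enforcement after type profiles outside the support of $\pi$, while still computing $k_f$ from the support. Under LWZ's genericity condition there are no firms outside $\R$, and Appendix \ref{app:main} applies unchanged to finitely many such additional profiles. Without that condition, existence can fail under this stronger demand, so the general theorem must be read as I have stated it. To see the failure, let all revenues and utilities be zero with probability one, and let a null profile give the market of the introduction. Every self-enforcing process would have zero ex ante payoffs after every history. At the null profile it would then have to recommend a static stable matching, and there is none.

\end{document}
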